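\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\R{\mathbf R}
\newcommand\C{\mathbf C}
\newcommand\Z{\mathbf Z}
\newcommand\hyp{\mathbf H}
\newcommand\Pl{\mathcal P}
\newcommand\En{\mathcal E}
\newcommand\Ann{\mathcal A}
\newcommand\solv{\textsc{solv}}
\newcommand\grp[1]{\langle #1\rangle}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\Imag{Im}
\DeclareMathOperator\tr{tr}

\begin{document}

\title{Thick Teichm\"uller geodesics\\ and short curves in large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

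\begin{abstract}
In a fixed genus, the hyperbolic 3--manifold determined by a cobounded Teichm\"uller geodesic has bounded geometry, and is modelled on the singular \solv\ bundle over the geodesic. We show that neither statement is uniform in the genus. There are pseudo-Anosov maps whose axes lie as deep in the thick part as one likes, whose bundles are uniformly Gromov hyperbolic, and whose mapping tori have arbitrarily short geodesics homotopic into the fiber. As applications, long Dehn fillings can shrink a closed geodesic by an arbitrary factor, and there is a Gromov hyperbolic bundle of hyperbolic planes over the line which is not quasi-isometric to $\hyp^3$.
\end{abstract}

\section{Introduction}

\subsection{Bounded geometry in large genus}

Let $S$ be a closed oriented surface of genus $\ge2$. A cobounded geodesic in the Teichm\"uller space of $S$ determines two geometries on $S\times\R$. One is the singular \solv\ metric, which is given by a formula. The other is the hyperbolic metric whose ending laminations are the endpoints of the geodesic. By work of Minsky and Rafi \cite{Minsky93,Minsky01,Rafi}, the hyperbolic metric has injectivity radius bounded away from zero, and the universal covers of the two metrics are quasi-isometric. Mosher \cite{Mosher} and, independently, Bowditch \cite{Bowditch} showed how to recognize this situation from coarse geometry alone. The bundle of hyperbolic planes over a cobounded lipschitz line is Gromov hyperbolic exactly when the line fellow travels a geodesic, and hence exactly when the bundle is quasi-isometric to $\hyp^3$ (\cite{Mosher}, Corollary~1.2).

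The constants in these theorems come from compactness arguments in a fixed genus. Their hypotheses do not mention the genus, and they are inherited by finite covers, as are their conclusions. One is led to the following.

\begin{problem}
Are these theorems uniform in the genus? Suppose that a Teichm\"uller geodesic stays in a fixed thick part, and that its bundle has bounded local geometry and is $\delta$--hyperbolic. Do these data bound the injectivity radius of the hyperbolic 3--manifold from below? Do they bound the constants of a quasi-isometry from the bundle to $\hyp^3$?
\end{problem}

Uniform models are known for manifolds glued from arbitrarily many pieces along surfaces of bounded genus \cite{BMNS}, but we know of no earlier answer to this problem. We answer both questions in the negative. Write $M_\phi$ for the mapping torus of a pseudo-Anosov map $\phi$, with the hyperbolic metric given by Thurston's theorem \cite{Thurston}, and $\ell(c)$ for the length of the geodesic homotopic to a closed curve $c$.

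\begin{theorem}[Branching controls length]\label{ThmMain}
Let $\phi\colon S\to S$ be a pseudo-Anosov homeomorphism fixing a point $p$, and let $c$ be a closed curve in $S-\{p\}$ which is essential in $S$. For every $\epsilon>0$ there exist
\begin{itemize}
\item a finite branched covering $S'\to S$, with local degrees at most $2$ and no branch value other than $p$,
\item a lift $\phi'\colon S'\to S'$ of a power of $\phi$, and
\item a closed curve $c'\subset S'$ covering $c$ with degree at most $4$,
\end{itemize}
such that $\ell(c')<\epsilon$ in $M_{\phi'}$. The same holds with the conclusion $\ell(c')>1/\epsilon$.
\end{theorem}

In their singular \solv\ metrics, all the manifolds $M_{\phi'}$ are built from finitely many local models. Their bundles also have uniform constants on the large scale, which gives:

\begin{corollary}\label{CorThick}
For every $L>0$ there are $\delta\ge0$ and pseudo-Anosov homeomorphisms $\phi_n$ of closed surfaces, with singular \solv\ bundles $X_n$ covering $M_{\phi_n}$ universally, such that:
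\begin{enumerate}
\item Every hyperbolic surface on the axis of $\phi_n$ has systole at least $L$.
\item Each $X_n$ is $\delta$--hyperbolic, with fibers uniformly quasi-isometric to $\hyp^2$.
\item $M_{\phi_n}$ has a closed geodesic, homotopic into the fiber, whose length tends to $0$.
\item For each $K$, only finitely many $X_n$ admit a $K$--quasi-isometric embedding in $\hyp^3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Start with any pseudo-Anosov map. Modulo its action, only finitely many closed curves have length less than $L$ somewhere on its axis. Pass to a characteristic finite cover to which none of them lifts, and let $\phi$ be a power of a lift which has a fixed point. Apply Theorem~\ref{ThmMain} with $\epsilon=1/n$. This gives (3), and Proposition~\ref{PropUniform} gives (1) and (2). The branched covering $M_{\phi_n}\to M_\phi$ does not increase \solv\ length, so the stable translation length of $c'$ on $X_n$ is bounded away from zero. Now (4) follows from Lemma~\ref{LemmaQI}.
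\end{proof}

\paragraph{Remark} The covers are produced by subgroup separability, and the proof gives no estimate for their genus. We do not determine the rate at which the constants degenerate.

\paragraph{Application: long Dehn fillings}
The drilling and filling theorems \cite{HK,BB,FPS} control the change of geometry under a hypothesis on all of the filled cusps together, such as a bound on the total length of the core curves. A lower bound on the length of each slope cannot take its place.

\begin{corollary}\label{CorFilling}
For all $L,\epsilon>0$ there are a hyperbolic 3--manifold $W$ of finite volume, slopes of length greater than $L$ on disjoint horospherical cusp tori, and a closed geodesic of $W$, such that filling these slopes gives a hyperbolic manifold and multiplies the length of the geodesic by less than $\epsilon$.
\end{corollary}

\begin{proof}
Fix $\phi$ and $p$. The complement $W_0$ of the orbit of $p$ in $M_\phi$ is hyperbolic. Choose a cusp torus, and $m$ such that $m$ times the meridian has length greater than $L$. Take a finite cover $\bar S\to S$ with local degree $m$ at every point over $p$ and no other branching. A power of $\phi$ lifts to $\bar S$ and fixes a point over $p$. Apply Theorem~\ref{ThmMain} there, to a curve covering an essential curve $c$ of $S$ that misses $p$. Removing the preimage of the orbit from $M_{\phi'}$ leaves a finite cover $W$ of $W_0$, and every filling slope covers the meridian at least $m$ times. The length of $c'$ in $W$ is at least the length of $c$ in $W_0$, which is positive and fixed.
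\end{proof}

\subsection{Bundles without a cocompact group}

The problem has a qualitative form, in which the surface group is dropped altogether: is every Gromov hyperbolic bundle of hyperbolic planes over $\R$ quasi-isometric to $\hyp^3$? A positive answer would extend Thurston's theorem on fibered manifolds to quasi-isometries of $\hyp^2$. Bundles of this kind serve in \cite{HT} as models for certain Poincar\'e duality groups. For bundles quasi-isometric to a group the question falls under Cannon's conjecture, a proof of which has been announced in \cite{Cannon}. In general the answer is negative, even for the bundle defined by iterating one map.

\begin{theorem}[An exotic bundle]\label{ThmExotic}
There are a complete singular flat plane $\Pl$ and an affine homeomorphism $f$ of $\Pl$, with derivative $\pm\mathrm{diag}(\lambda,\lambda^{-1})$ for some $\lambda>1$, such that the singular \solv\ bundle $\Pl\times\R$ with monodromy $f$ is Gromov hyperbolic, has fibers uniformly quasi-isometric to $\hyp^2$, and admits no quasi-isometric embedding in $\hyp^3$.
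\end{theorem}

\subsection{An outline of the proof of Theorem \ref{ThmMain}}

Proposition~\ref{PropUniform} controls the coarse geometry by two facts used in Mosher's proof: hyperbolicity of a bundle amounts to the Bestvina--Feighn flaring condition, and lengths measured by the two ending laminations flare with threshold zero. This condition does not see the genus, and it survives branching along connection lines. So we may branch along any set of lines over $p$ without harming the coarse geometry. The task is to choose the lines so as to harm the hyperbolic metric.

Let $g$ be the isometry of $\hyp^3$ that represents $c$. It acts on the sphere at infinity with a quotient torus, on which the form $d\arg z$ has energy $2\pi\ell(g)$. Branching along a geodesic far from the axis of $g$ slits the sphere along a short arc and sews in a second sheet. If the slit is perpendicular to the gradient of $\arg z$, this saves a definite fraction of the energy in a disc around the slit. By ergodicity of the frame flow, discs with well aligned slits can be packed so as to carry half of the total energy. The result is a convex cocompact orbifold in which $g$ is shorter by a definite factor. We then insert a large part of this orbifold into a finite cover of the given one. The error at the seam is small in $L^2$, so the closed orbifold has a hyperbolic metric close to the glued one. The factor gained is an absolute constant, and the process can be repeated.

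Several ingredients have a history. Branched covers along geodesics as a source of negative curvature are due to Gromov and Thurston \cite{GT}. Lowering an energy by packing aligned inclusions is a classical device in the theory of composites \cite{Milton}. Anisotropy that accumulates over all scales is what distinguishes the homogeneous spaces studied by Pansu \cite{Pansu} from $\hyp^3$. The perturbation of a glued metric is Tian's method, developed by Hamenst\"adt and J\"ackel \cite{HJ}.

\section{Preliminaries}

\subsection{Coarse geometry}

A map $f$ is a \emph{$K$--quasi-isometric embedding} if
$$K^{-1}d(x,y)-K\le d(fx,fy)\le Kd(x,y)+K$$
for all $x,y$. The \emph{stable translation length} of an isometry $g$ is $\tau(g)=\lim d(x,g^nx)/n$.

Let $X\to\R$ be a metric bundle with fiber metrics $d_t$. It \emph{flares} if there are $n>0$ and a function $A$ such that, for any two $\lambda$--lipschitz sections $\alpha,\beta$, the function $D(t)=d_t(\alpha(t),\beta(t))$ satisfies
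$$\max\{D(t-n),D(t+n)\}\ge2D(t)\quad\text{whenever}\quad D(t)\ge A(\lambda).$$
We use the combination theorem of \cite{BF} in the following form \cite{MS,KSardar}. If the fibers are uniformly properly embedded and uniformly quasi-isometric to $\hyp^2$, and if the bundle flares, then $X$ is $\delta$--hyperbolic, with $\delta$ depending only on the constants in these hypotheses.

\subsection{Branched planes and their quotients}\label{SecPlanes}

Fix $\phi$ and $p$ for the rest of the paper, and let $e^T$ be the stretch factor of $\phi$. Give $S$ the flat metric $dx^2+dy^2$ in which $\phi$ is affine and expands $x$. Let $S_t$ be the Riemann surface defined by $e^{2t}dx^2+e^{-2t}dy^2$, so that $t\mapsto S_t$ is the axis of $\phi$. The \emph{singular \solv\ metric} on $S\times\R$ is
$$e^{2t}dx^2+e^{-2t}dy^2+dt^2.$$
It descends to $M=M_\phi$, the quotient by $(z,t)\mapsto(\phi(z),t-T)$.

A \emph{branched plane} is a complete, simply connected, singular flat surface $\Pl$ with a map to $S$ which is a local isometry away from the preimage of $p$, and has local degree $1$ or $2$ at each point over $p$. Pull back the singular \solv\ metric to $X=\Pl\times\R$. Then $X\to M$ is a branched covering. The lines $\{z\}\times\R$ are the \emph{connection lines}. Such a line is \emph{free} if $z$ lies over $p$ and has local degree $1$.

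Suppose that a group $\Gamma$ of deck transformations of $X\to M$ acts cocompactly. Then $O=X/\Gamma$ is a closed orientable orbifold whose singular locus consists of circles of order $2$. We call $O$ \emph{admissible} if it has a hyperbolic metric, which is unique by Mostow rigidity. We then identify $X$ with $\hyp^3$, and $\Gamma$ with a lattice in $\PSL_2\C$. The manifold $M$ is admissible, and so is any finite cover of an admissible orbifold.

A free line has infinite cyclic stabilizer. Its image in $O$ is a \emph{free circle}, and misses the singular locus. To \emph{mark} some free circles is to declare them singular of order $2$. The marked orbifold again has the form $(\Pl^\sharp\times\R)/\Gamma^\sharp$. Here the branched plane $\Pl^\sharp$ is the simply connected cover of $\Pl$ with local degree $2$ over the points that correspond to the marked circles.

\subsection{Kleinian groups}\label{SecKleinian}

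\paragraph{Schottky subgroups}
Let $g$ be a loxodromic element of a cocompact lattice $\Gamma$, normalized as $z\mapsto\lambda z$ with $|\lambda|=e^\ell>1$. Put $\Ann=\{1<|z|<e^\ell\}$. Let $B_1,\dots,B_s$ be disjoint closed round discs in $\Ann$, and let $H_i\subset\hyp^3$ be the half-space over $B_i$. Suppose that $\gamma_i\in\Gamma$ is loxodromic, and that the translates under $\grp{\gamma_i}$ of the closure of the complement of $B_i$ are pairwise disjoint.

By Klein's combination theorem \cite{Maskit}, the group $Q=\grp{g,\gamma_1,\dots,\gamma_s}$ is free on these generators and convex cocompact. The planes $\partial H_i$ express its Kleinian manifold $(\hyp^3\cup\Omega(Q))/Q$ as a boundary connected sum of solid tori, whose cores are covered by the axes of the generators. A $\grp{\gamma_i}$--invariant subset of the interior of $H_i$ is disjoint from its translates by $Q-\grp{\gamma_i}$, and all its $Q$--translates lie in the half-spaces $g^nH_i$.

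Convex cocompact subgroups of $\Gamma$ are separable \cite{Agol}. If $Z\subset\hyp^3$ is $Q$--invariant with compact quotient, then the elements $h\in\Gamma$ with $hZ\cap Z\ne\emptyset$ form finitely many double cosets of $Q$. So there is a finite index subgroup $\Gamma'\supset Q$ with
\begin{equation}\label{EqEmbed}
hZ\cap Z=\emptyset\quad\text{for all}\quad h\in\Gamma'-Q.
\end{equation}

\paragraph{Ends}
Suppose that the conformal boundary of a convex cocompact hyperbolic 3--orbifold is a closed surface $\Sigma$ without cone points, and let $\sigma$ be a smooth metric in its conformal class. Then $\Sigma$ has a collar $\Sigma\times[r_0,\infty]$ on whose interior the hyperbolic metric is
\begin{equation}\label{EqEnd}
dr^2+e^{2r}\sigma+\sigma'+e^{-2r}\sigma'',
\end{equation}
for smooth symmetric tensors $\sigma',\sigma''$ on $\Sigma$. This is Epstein's construction; see \cite{KS}.

\paragraph{Frames}
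The next lemma supplies small copies of a given configuration, pointing in a prescribed direction.

\begin{lemma}\label{LemmaFrames}
Let $\Gamma<\PSL_2\C$ be a lattice and $m_0\in\PSL_2\C$. For almost every $z_0\in\C$ and every $\mu\in\C^*$, there are $t_j\to\infty$ and $h_j\in\Gamma$ such that the M\"obius maps
$$z\mapsto\mu^{-1}e^{t_j}\bigl(h_jm_0(z)-z_0\bigr)$$
converge to the identity.
\end{lemma}

\begin{proof}
Let $a_t(z)=e^{-t}z$. By Moore's theorem \cite{Moore}, $a_t$ acts ergodically on $\Gamma\backslash\PSL_2\C$. So for almost every $x$, the orbit $\Gamma xa_t$ accumulates everywhere as $t\to\infty$. If $b$ fixes $0$ then $a_t^{-1}ba_t$ converges as $t\to\infty$, so $xb$ has this property whenever $x$ does. The property therefore depends only on $x(0)$. Apply it to $x(z)=z_0+\mu z$, and choose $h_j,t_j$ with $h_j^{-1}xa_{t_j}\to m_0$.
\end{proof}

\subsection{Nearly hyperbolic metrics}

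The following is a simple case of the stability theorem of Tian and Hamenst\"adt--J\"ackel \cite{HJ}. We need it for orbifolds, so we include the argument.

\begin{lemma}\label{LemmaStability}
Let $(O_j,h_j)$ be closed Riemannian 3--orbifolds in which the volumes of unit balls are uniformly bounded below. Suppose that the sectional curvatures tend uniformly to $-1$, that the first two covariant derivatives of the curvature tend uniformly to $0$, and that $\|\Ric(h_j)+2h_j\|_{L^2}\to0$. Then for large $j$ there is a hyperbolic metric $h_j'$ on $O_j$, and $\|h_j'-h_j\|_{C^0}\to0$.
\end{lemma}

\begin{proof}
Consider the Einstein operator in Bianchi gauge,
$$\Phi(h)=\Ric(h)+2h+\delta_h^*\bigl(\delta_{h_j}h+\tfrac12d\tr_{h_j}h\bigr).$$
A zero of $\Phi$ with negative Ricci curvature is Einstein, by the Bianchi identity and Bochner's formula \cite{Biquard}, and so is hyperbolic. The derivative of $\Phi$ at $h_j$ is the self-adjoint elliptic operator $\mathcal L=\frac12\Delta_L+2$, where $\Delta_L$ is the Lichnerowicz Laplacian. Up to terms of order zero which tend uniformly to $0$, it equals $\frac12(\nabla^*\nabla+4)$ on multiples of the metric and $\frac12(\nabla^*\nabla-2)$ on traceless tensors. For traceless $k$, Koiso's Weitzenb\"ock formula \cite{Koiso} gives $\|\nabla k\|_{L^2}^2\ge(3-o(1))\|k\|_{L^2}^2$. Hence $\langle\mathcal Lk,k\rangle\ge\frac14\|k\|_{L^2}^2$ for all $k$, once $j$ is large.

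The universal cover of $O_j$ is a Hadamard manifold of uniformly bounded geometry. By the volume hypothesis, its unit balls project to $O_j$ with uniformly bounded multiplicity. Interior elliptic estimates on these balls give
$$\|k\|_{C^{2,\alpha}}+\|k\|_{H^2}\le C\bigl(\|\mathcal Lk\|_{C^\alpha}+\|\mathcal Lk\|_{L^2}+\|k\|_{L^2}\bigr),$$
with $C$ independent of $j$. So $\mathcal L\colon C^{2,\alpha}\cap H^2\to C^\alpha\cap L^2$ has uniformly bounded inverse. In these norms the derivative of $\Phi$ is uniformly lipschitz on a ball of fixed radius about $h_j$, since each nonlinear term can be estimated with at most one factor in $L^2$ and the others in $C^\alpha$. Finally $\Phi(h_j)\to0$ in $C^\alpha\cap L^2$. The inverse function theorem gives the required zero.
\end{proof}

\section{Proof of Theorem \ref{ThmMain}}

\subsection{Setting up the proof}\label{SecSetup}

The theorem follows by iterating one step.

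\begin{proposition}\label{PropStep}
There is an absolute constant $\kappa\in(0,1)$ with the following property. Let $O=X/\Gamma$ be an admissible orbifold with a free circle. Let $c$ be a closed curve in $O$ which misses the preimage of the orbit of $p$, and suppose that a lift $\tilde c\subset X$ has holonomy $g$ of infinite order. Let $Y\subset X$ be compact.

Then there are a finite index subgroup $\Gamma'<\Gamma$ containing $g$, and finitely many free circles in $X/\Gamma'$ missing the images of $\tilde c$ and $Y$, such that the orbifold $O^\sharp$ obtained by marking them is admissible and has a free circle. The closed curve $c^\sharp=\tilde c/\grp g$ in $O^\sharp$ satisfies
$$\ell(c^\sharp)\le(1-\kappa)\,\ell(c).$$
One may instead arrange that $\ell(c^\sharp)\ge\ell(c)/(1-\kappa)$.
\end{proposition}

The proof occupies the rest of this subsection and the next four. Normalize $g$ as in Section~\ref{SecKleinian}, so that $\ell=\ell(c)$.

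We first reduce to the case in which some free line is a hyperbolic geodesic. Let $\gamma$ generate the stabilizer of a free line. The open solid torus $X/\grp\gamma$ is the mapping torus of an orientation preserving homeomorphism of the plane, and the line projects to the orbit of a fixed point. This orbit is therefore a core of the solid torus, and so is the closed geodesic. Any two cores differ by a compactly supported isotopy. Lift such an isotopy to $\hyp^3$, where it is supported in a tube $U$ about the axis of $\gamma$.

After translating the line by $\Gamma$, we may assume that $U$ lies inside the half-space over a round disc $B_1\subset\Ann$. Take a high power $\gamma_1$ of $\gamma$ and put $Q=\grp{g,\gamma_1}$. By \eqref{EqEmbed}, the solid torus $U/\grp{\gamma_1}$ embeds in a finite cover of $O$ to which $c$ lifts. In that cover the isotopy carries a free circle to a closed geodesic. Replace $O$ by the cover, and change its identification with a hyperbolic orbifold by the isotopy.

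From now on, then, the axis of some $\gamma\in\Gamma$ is a free line, and so are all its translates. Fix a M\"obius map $m_0$ taking $\pm1$ to the endpoints of this axis.

\subsection{Energy on a double cover}

The \emph{energy} of a function $u$ on a Riemann surface is the conformal invariant $\En(u)=\int|\nabla u|^2$. We use the same notation for a locally defined function whose differential is globally defined.

Consider the double cover $J(\zeta)=\frac12(\zeta+\zeta^{-1})$ of the sphere, branched over $\pm1$. Given $R>2$, let $B=\{|z|\le R\}$ and let $E$ be the closure of its complement. The preimage of $E$ has two components, $E^+\ni\infty$ and $E^-\ni0$. Let $\hat B$ be the closure of the complement of $E^+$. Let $D_0,D_1,D_{-1}$ be the closed discs of radius $\eta$ about $\zeta=0,1,-1$.

\begin{lemma}\label{LemmaEnergy}
There are absolute constants $\eta$ and $R$, with $E^-$ in the interior of $D_0$, and a lipschitz function $w$ on $\hat B$, such that $w$ vanishes on the three discs, $w=\Imag J$ where $|\zeta|\ge2$, and $\En(w)\le\pi R^2-1$.
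\end{lemma}

\begin{proof}
On the circle $|\zeta|=2$ we have $\Imag J(\zeta)=\frac38\Imag\zeta$. Extend $\Imag J$ across the disc $|\zeta|\le2$ by this formula, which contributes energy $9\pi/16$. The rest of $\hat B$ is mapped conformally by $J$ onto the complement in $B$ of an ellipse with semi-axes $5/4$ and $3/4$. It contributes $\pi R^2-15\pi/16$. The total is $\pi R^2-3\pi/8$, and $3\pi/8>1$.

The function vanishes at $0$ and $\pm1$. Multiply it by a cutoff which is $0$ on the three discs and $1$ outside the concentric discs of radius $2\eta$. This changes the energy by $O(\eta^2)$. Fix $\eta$ small, and then $R$ large.
\end{proof}

We set $\kappa=1/(8\pi R^2)$.

\subsection{Choosing the branch lines}

Let $v=\arg z$ if the aim is to shorten $c$, and $v=\log|z|$ if the aim is to lengthen it. In both cases $v$ has energy $2\pi\ell$ on $\Ann$. Call a M\"obius map $m\in\Gamma m_0$ \emph{good} if $m(B)\subset\Ann$, and if there is a lipschitz function $u$ on $\hat B$ which is constant on each of the three discs, agrees with a branch of $v\circ m\circ J$ near $\partial\hat B$, and satisfies
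\begin{equation}\label{EqGood}
\En(u)\le(1-4\kappa)\,\En\bigl(v|_{m(B)}\bigr).
\end{equation}

\begin{lemma}
Almost every $z_0\in\Ann$ lies in arbitrarily small discs $m(B)$ with $m$ good.
\end{lemma}

\begin{proof}
Choose $\mu$ so that $dv_{z_0}(\mu z)=\Imag z$, and let $m_j=h_jm_0$ be given by Lemma~\ref{LemmaFrames}. For large $j$ the disc $m_j(B)$ contains $z_0$, and its diameter tends to $0$. The functions
$$y_j=e^{t_j}\bigl(v\circ m_j-v(z_0)\bigr)$$
converge to $\Imag z$ in $C^1(B)$. Fix a smooth function $\chi$ on $B$, equal to $0$ on $\{|z|\le2\}$ and to $1$ near $\partial B$. Define $w_j$ by adding $\bigl(\chi\cdot(y_j-\Imag z)\bigr)\circ J$ to $w$ on the region $|\zeta|\ge2$. Then
$$\lim_j\frac{\En(w_j)}{\En(y_j)}=\frac{\En(w)}{\pi R^2}\le1-8\kappa.$$
So for large $j$ the function $u=v(z_0)+e^{-t_j}w_j$ shows that $m_j$ is good.
\end{proof}

By Vitali's covering theorem there are good maps $m_1,\dots,m_s$ such that the discs $B_i=m_i(B)$ are disjoint and together carry more than half of the energy of $v$ on $\Ann$. Let $u_i$ be the corresponding functions. The set $\tilde c\cup\grp gY$ lies at bounded distance from the axis of $g$. So we may take the discs small enough that the half-spaces $H_i$ miss it.

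Put $\gamma_*=m_0^{-1}\gamma^km_0$, a loxodromic map fixing $\pm1$. Choose $k$ so large that the translates of $E$ under $\grp{\gamma_*}$ are disjoint, and that for $n\ne0$ the set $J^{-1}(\gamma_*^nE)$ lies in the interior of $D_1\cup D_{-1}$. The elements $\gamma_i=m_i\gamma_*m_i^{-1}$ belong to $\Gamma$, and their axes are free lines. They define a Schottky group
$$Q=\grp{g,\gamma_1,\dots,\gamma_s}$$
as in Section~\ref{SecKleinian}.

\subsection{A convex cocompact model}

The conformal boundary $\Sigma$ of $\hyp^3/Q$ is made from the torus $\C^*/\grp g$ as follows. Remove the discs $B_i$, and use $m_i$ to attach in place of $B_i$ a copy of $\Sigma_*-E$, where $\Sigma_*$ is the quotient torus of $\grp{\gamma_*}$.

Let $V^\sharp$ be the Kleinian manifold of $Q$ with the closed geodesics of $\gamma_1,\dots,\gamma_s$ made singular of order $2$. It is a boundary connected sum of one solid torus and $s$ solid tori with singular cores. Each of the latter is the Kleinian orbifold of the group $G\cong\Z\times\Z/2$ of all lifts through $J$ of powers of $\gamma_*$. This is a M\"obius group, because
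$$\frac{J(\zeta)-1}{J(\zeta)+1}=\Bigl(\frac{\zeta-1}{\zeta+1}\Bigr)^2.$$
By Klein's combination theorem, $V^\sharp$ is homeomorphic to the Kleinian orbifold of a convex cocompact group $\hat Q\cong\Z*G*\dots*G$. After a quasiconformal deformation of $\hat Q$, we may assume that the homeomorphism is conformal on $\Sigma$. Let $\hat g$ be the generator of the first factor which corresponds to $g$, and let $\hat\ell$ be its translation length.

\begin{lemma}\label{LemmaModel}
If $v=\arg z$ then $\hat\ell\le(1-2\kappa)\ell$. If $v=\log|z|$ then $\hat\ell\ge\ell/(1-2\kappa)$.
\end{lemma}

\begin{proof}
The domain $\Omega(\hat Q)$ is the cover of $\Sigma$ determined by $\pi_1\Sigma\to\hat Q$. The lifts of the circles $\partial B_i$ cut it into pieces. One piece $U_0$ is invariant under $\hat g$, and is conformally a copy of $\C^*$ with the interiors of the discs $g^nB_i$ removed. Across the lift of $\partial B_i$ lies a conformal copy of the $\zeta$--sphere with $\pm1$ and the interiors of the $G$--translates of $E^+$ removed. Every translate other than $E^+$ lies inside one of $D_0,D_1,D_{-1}$. So this second piece contains a conformal copy $W_i$ of the four-holed sphere obtained from $\hat B$ by removing the three discs.

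Normalize $\hat g$ to fix $0$ and $\infty$. The surface $U_0/\grp{\hat g}$ is a torus with $s$ holes, embedded in the torus $\C^*/\grp{\hat g}$. Its complement therefore consists of $s$ discs. The $i^{\rm th}$ of them is the union of $W_i$ and three smaller discs. Define a closed 1--form $\omega$ on $\C^*/\grp{\hat g}$ to be $dv$ on $U_0/\grp{\hat g}$, to be $du_i$ on $W_i$, and to be $0$ on the smaller discs. Locally it is the differential of a lipschitz function, since $u_i$ agrees with $v$ near the outer boundary of $W_i$ and is constant on each of the other three boundary circles. By \eqref{EqGood} and the choice of the $B_i$,
\begin{equation}\label{EqTotal}
\int|\omega|^2\le(1-2\kappa)\,2\pi\ell.
\end{equation}

Use the flat coordinate $\log z$ on the new torus, which has area $2\pi\hat\ell$. If $v=\arg z$, then $\omega$ has period $\pm2\pi$ on each circle about the origin. The Cauchy--Schwarz inequality gives $\int|\omega|^2\ge2\pi\hat\ell$. If $v=\log|z|$, then $\omega$ lifts to the differential of a function on $\C^*$ which increases by $\ell$ under $\hat g$. The radial component of $\omega$ then has integral $\pm2\pi\ell$ over the torus, so $\int|\omega|^2\ge2\pi\ell^2/\hat\ell$. Compare with \eqref{EqTotal}.
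\end{proof}

\subsection{Closing up the model}

The interiors $\hyp^3/Q$ and $\hyp^3/\hat Q$ have the same conformal boundary. Fix a conformal metric $\sigma$ on $\Sigma$, and write both ends in the form \eqref{EqEnd}. By uniqueness of collars, we may assume that the homeomorphism from $V^\sharp$ to the Kleinian orbifold of $\hat Q$ is the identity in these coordinates for large $r$. The terms $dr^2+e^{2r}\sigma$ agree. So the difference of the two hyperbolic metrics, and each of its covariant derivatives, has norm $O(e^{-2r})$.

For large $\rho$, let $Z_\rho\subset\hyp^3$ be the preimage of the complement of $\{r>\rho+4\}$ in $\hyp^3/Q$. These sets exhaust $\hyp^3$. Choose a finite index subgroup $\Gamma_\rho\supset Q$ satisfying \eqref{EqEmbed} for $Z_\rho$, so that $Z_\rho/Q$ embeds in $\hyp^3/\Gamma_\rho$. The axes of the $\gamma_i$ project to free circles. Mark them, and call the result $O_\rho$.

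We check the topological assertions of Proposition~\ref{PropStep}, taking $\rho$ so large that $Z_\rho$ contains $\tilde c$ and $Y$. The $Q$--translates of the marked axes lie in the half-spaces $g^nH_i$, and their other $\Gamma_\rho$--translates miss $Z_\rho$. So the marked circles miss the images of $\tilde c$ and $Y$. The curve $c^\sharp$ lies in the unmarked solid torus of $V^\sharp$, where it represents $\hat g$. Next, choose a free line with an endpoint in $\Omega(Q)$. For large $\rho$ it meets $Z_\rho$. If an element of $\Gamma_\rho$ carried a marked axis to this line, that element would lie in $Q$ by \eqref{EqEmbed}, and both endpoints would lie in the limit set of $Q$. Hence $O_\rho$ still has a free circle.

Define a metric $h_\rho$ on $O_\rho$ in three parts. Inside the surface $\{r=\rho\}$ use the metric of $\hyp^3/\hat Q$. Outside the surface $\{r=\rho+1\}$ use the metric of $\hyp^3/\Gamma_\rho$. Between them, interpolate with a fixed cutoff function of $r-\rho$. The metric is hyperbolic off the shell $\Sigma\times[\rho,\rho+1]$. On the shell, its curvature differs from that of a hyperbolic metric by $O(e^{-2\rho})$, with all derivatives. The shell has volume $O(e^{2\rho})$, and so
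$$\|\Ric(h_\rho)+2h_\rho\|_{L^2}=O(e^{-\rho}).$$
Every unit ball in $O_\rho$ is either isometric to a unit ball in a cover of $O$, or nearly isometric to a unit ball in $\hyp^3/\hat Q$. Its volume is therefore bounded below independently of $\rho$.

By Lemma~\ref{LemmaStability}, $O_\rho$ is admissible for large $\rho$, and its hyperbolic metric is $(1+o(1))$--bilipschitz to $h_\rho$. The negatively curved metric $h_\rho$ has a closed geodesic of length $\hat\ell$ homotopic to $c^\sharp$, and this is the shortest curve in its class. Hence $\ell(c^\sharp)\to\hat\ell$ as $\rho\to\infty$. With Lemma~\ref{LemmaModel}, this proves Proposition~\ref{PropStep}.\qed

\subsection{Proof of Theorem \ref{ThmMain}}

The orbit of $p$ is a free circle in $M$. Apply Proposition~\ref{PropStep} $n$ times, starting with $c\subset S\subset M$. We obtain an admissible orbifold $O_n=(\Pl_n\times\R)/\Gamma_n$ and a closed curve $c_n$, mapping to $c$ with degree one, such that $\ell(c_n)\le(1-\kappa)^n\ell(c)$. Alternatively, $\ell(c_n)\ge(1-\kappa)^{-n}\ell(c)$.

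The orbifold $O_n$ fibers over the circle. The component $F$ of a fiber which contains $c_n$ is a closed 2--orbifold with universal cover $\Pl_n$ and with cone points of order $2$. Its underlying surface is a branched cover of $S$, and so has an unbranched double cover. In that cover the number of cone points is even, so they can be removed by a further double cover. Thus $F$ has a manifold cover $S'$ of degree at most $4$.

There are finitely many covers of this degree, so a power of the monodromy of $F$ lifts to a homeomorphism $\phi'$ of $S'$. It is a lift of a power of $\phi$, and $M_{\phi'}$ is a finite cover of $O_n$. The local degrees of $S'\to S$ are those of $\Pl_n\to S$. A closed curve $c'$ over $c_n$ has degree at most $4$, so $\ell(c_n)\le\ell(c')\le4\ell(c_n)$. Take $n$ large.\qed

\section{The bundles and their model geometry}

\subsection{Flaring}

We now show that branching costs nothing in the coarse geometry of the bundle. The constants here depend on $\phi$, and not on the branched plane.

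\begin{proposition}\label{PropUniform}
There are $K$ and $\delta$ such that, for every branched plane $\Pl$:
\begin{enumerate}
\item Each fiber of $X=\Pl\times\R$ is $K$--quasi-isometric to $\hyp^2$.
\item $X$ is $\delta$--hyperbolic.
\end{enumerate}
Moreover, if $S'\to S$ is a finite cover branched only over $p$, then for every $t$ the hyperbolic systole of the induced Riemann surface $S'_t$ is at least that of $S_t$.
\end{proposition}

\begin{proof}
The surfaces $S_t$, with their flat and hyperbolic metrics, form a compact family. Choose $\epsilon$ so that they all have hyperbolic injectivity radius greater than $2\epsilon$. Give $\Pl$ the conformal structure pulled back from $S_t$, and call a component of the preimage of a hyperbolic $\epsilon$--ball a \emph{patch}. A patch lies in a component of the preimage of the concentric $2\epsilon$--ball, and this component is a disc mapping properly with degree at most $2$. So patches have uniformly bounded diameter, both in the flat metric $d_t$ and, by the Schwarz--Pick lemma, in the Poincar\'e metric of $\Pl$. Conversely, a path which is short enough in either metric lies in a patch. Both are length metrics, so the identity is a uniform quasi-isometry between them. This proves (1).

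The metric $d_t$ is CAT(0). Its geodesics are the piecewise straight paths with angles at least $\pi$ on both sides, and this condition does not depend on $t$. Given $z,z'\in\Pl$, let $a=\int|dx|$ and $b=\int|dy|$ along the geodesic between them. Then
$$\tfrac1{\sqrt2}\,(e^ta+e^{-t}b)\le d_t(z,z')\le e^ta+e^{-t}b,$$
and therefore $\max\{d_{t-3}(z,z'),d_{t+3}(z,z')\}\ge4d_t(z,z')$. Thus connection lines flare with threshold zero. Over a time interval of length $3$, a $\lambda$--lipschitz section departs from a connection line by at most $3e^3\lambda$ in the fiber metric. So $X$ flares, with $n=3$ and $A(\lambda)=3e^3\lambda$. A path of length $l$ between two points of a fiber projects to a path of length at most $le^l$ in that fiber, so the fibers are uniformly properly embedded. The combination theorem gives (2).

Finally, let $s$ be the systole of $S_t$, and consider a closed curve in $S'_t$ of length less than $s$. By the Schwarz--Pick lemma its image also has length less than $s$, and so lies in a ball of radius $s/4$. This ball is an embedded disc containing at most one branch value. Each component of its preimage is a disc, so the curve is null-homotopic.
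\end{proof}

\subsection{Quasi-isometries and lengths}

A quasi-isometry to $\hyp^3$ controls lengths even if it is not equivariant.

\begin{lemma}\label{LemmaQI}
For every $K$ there is $C(K)$ with the following property. Let $X/\Gamma$ be admissible, and suppose that $X$, with its singular \solv\ metric, admits a $K$--quasi-isometric embedding in $\hyp^3$. Then every $g\in\Gamma$ of infinite order satisfies
$$\tau(g)/C(K)\le\ell(g)\le C(K)\,\tau(g),$$
where $\tau(g)$ is its stable translation length on $X$.
\end{lemma}

\begin{proof}
In this proof ``uniform'' means depending only on $K$. Since $X/\Gamma$ is a closed hyperbolic orbifold, $\partial X$ is a 2--sphere. The boundary map of the embedding is continuous and injective, so it is onto. The image of $X$ is uniformly quasiconvex and has full limit set, so it is uniformly dense in $\hyp^3$. Hence the embedding is a uniform quasi-isometry.

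It transports the action of $\Gamma$ to a uniformly quasiconformal action on $S^2$. By the theorem of Sullivan and Tukia \cite{Sullivan,Tukia}, a uniformly quasiconformal homeomorphism conjugates this action to a M\"obius action. Extend the conjugacy to a uniform quasi-isometry of $\hyp^3$, and compose. The resulting uniform quasi-isometry $X\to\hyp^3$ is equivariant at infinity, and so is equivariant up to bounded error. The M\"obius action is therefore proper and cocompact, and its translation lengths are uniformly comparable to $\tau$. By Mostow rigidity they are the lengths $\ell(g)$.
\end{proof}

\subsection{A compactness argument: Theorem \ref{ThmExotic}}

Suppose that every ball about a point $x\in X$ admits a $K$--quasi-isometric embedding in $\hyp^3$. Normalize these maps to send $x$ to one point. By Tychonoff's theorem they have a pointwise cluster point, which is a $K$--quasi-isometric embedding of $X$. So if $X$ has no such embedding, then some ball about $x$ has none.

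After replacing $\phi$ by a power, choose a fixed point $o\ne p$, and let $c$ be its orbit in $M$. We apply Proposition~\ref{PropStep} repeatedly to shorten $c$, choosing the compact sets $Y$ as we go. At stage $n$ we have a branched plane $\Pl_n$, a point $o_n$ over $o$, and an element $g_n\in\Gamma_n$ which translates the line $\{o_n\}\times\R$ by $T$. It corresponds to a lift $f_n\colon\Pl_n\to\Pl_n$ of $\phi$ fixing $o_n$. Whatever the choices,
$$\tau(g_n)=T\quad\text{and}\quad\ell(g_n)\le(1-\kappa)^n\ell(c).$$
By Lemma~\ref{LemmaQI} there is a sequence $K_n\to\infty$, independent of the choices, such that for large $n$ the bundle $X_n=\Pl_n\times\R$ has no $K_n$--quasi-isometric embedding in $\hyp^3$. Hence some ball of radius $R_n$ about $(o_n,0)$ has none. For the finitely many remaining $n$ put $R_n=1$.

Choose $r_n>r_{n-1}+1$ so large that, if $\Delta_n\subset\Pl_n$ is the closed flat ball of radius $r_n$ about $o_n$, then $\Delta_n\times\R$ contains the ball of radius $3R_n$ about $(o_n,0)$. Take $Y=\Delta_n\times\{0\}$ at the next step. The branched covering $\Pl_{n+1}\to\Pl_n$ then has no branch value in the convex disc $\Delta_n$. So $\Delta_n$ lifts isometrically onto the ball of radius $r_n$ about $o_{n+1}$, and this identification is compatible with the maps to $S$ and with $f_n,f_{n+1}$.

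The increasing union of the discs $\Delta_n$ is a branched plane $\Pl$, on which the maps $f_n$ define an affine lift $f$ of $\phi$. By Proposition~\ref{PropUniform}, the bundle $\Pl\times\R$ is Gromov hyperbolic and its fibers are uniformly quasi-isometric to $\hyp^2$. For every $n$ it contains an isometric copy of the ball of radius $R_n$ in $X_n$. Since $K_n\to\infty$, it admits no quasi-isometric embedding in $\hyp^3$.\qed

\begin{thebibliography}{99}
\small

\bibitem{Agol} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013) 1045--1087.

\bibitem{BF} M. Bestvina, M. Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. 35 (1992) 85--101.

\bibitem{Biquard} O. Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque 265 (2000).

\bibitem{Bowditch} B. Bowditch, \emph{Stacks of hyperbolic spaces and ends of 3--manifolds}, in Geometry and topology down under, Contemp. Math. 597 (2013).

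\bibitem{BB} J. Brock, K. Bromberg, \emph{On the density of geometrically finite Kleinian groups}, Acta Math. 192 (2004) 33--93.

\bibitem{BMNS} J. Brock, Y. Minsky, H. Namazi, J. Souto, \emph{Bounded combinatorics and uniform models for hyperbolic 3--manifolds}, J. Topol. 9 (2016).

\bibitem{FPS} D. Futer, J. Purcell, S. Schleimer, \emph{Effective bilipschitz bounds on drilling and filling}, Geom. Topol. 26 (2022).

\bibitem{GT} M. Gromov, W. Thurston, \emph{Pinching constants for hyperbolic manifolds}, Invent. Math. 89 (1987) 1--12.

\bibitem{HJ} U. Hamenst\"adt, F. J\"ackel, \emph{Stability of Einstein metrics and effective hyperbolization in large Hempel distance}, preprint (2022).

\bibitem{HT} P. Heim, W. Thomas, \emph{Quasimorphisms and Poincar\'e duality in dimension 3}, arXiv:2606.18034.

\bibitem{HK} C. Hodgson, S. Kerckhoff, \emph{Universal bounds for hyperbolic Dehn surgery}, Ann. of Math. 162 (2005) 367--421.

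\bibitem{KSardar} M. Kapovich, P. Sardar, \emph{Trees of hyperbolic spaces}, Math. Surveys Monogr., Amer. Math. Soc. (2024).

\bibitem{Koiso} N. Koiso, \emph{Non-deformability of Einstein metrics}, Osaka J. Math. 15 (1978) 419--433.

\bibitem{KS} K. Krasnov, J.-M. Schlenker, \emph{On the renormalized volume of hyperbolic 3--manifolds}, Comm. Math. Phys. 279 (2008) 637--668.

\bibitem{Maskit} B. Maskit, \emph{Kleinian groups}, Springer (1988).

\bibitem{Milton} G. Milton, \emph{The theory of composites}, Cambridge University Press (2002).

\bibitem{Minsky93} Y. Minsky, \emph{Teichm\"uller geodesics and ends of hyperbolic 3--manifolds}, Topology 32 (1993) 625--647.

\bibitem{Minsky01} Y. Minsky, \emph{Bounded geometry for Kleinian groups}, Invent. Math. 146 (2001) 143--192.

\bibitem{MS} M. Mj, P. Sardar, \emph{A combination theorem for metric bundles}, Geom. Funct. Anal. 22 (2012) 1636--1707.

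\bibitem{Moore} C. Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. 88 (1966) 154--178.

\bibitem{Mosher} L. Mosher, \emph{Stable Teichm\"uller quasigeodesics and ending laminations}, Geom. Topol. 7 (2003) 33--90.

\bibitem{Cannon} OpenAI, \emph{A modulus proof of Cannon's conjecture}, preprint (2026).

\bibitem{Pansu} P. Pansu, \emph{Dimension conforme et sph\`ere \`a l'infini des vari\'et\'es \`a courbure n\'egative}, Ann. Acad. Sci. Fenn. Ser. A I Math. 14 (1989) 177--212.

\bibitem{Rafi} K. Rafi, \emph{A characterization of short curves of a Teichm\"uller geodesic}, Geom. Topol. 9 (2005) 179--202.

\bibitem{Sullivan} D. Sullivan, \emph{On the ergodic theory at infinity of an arbitrary discrete group of hyperbolic motions}, Ann. of Math. Stud. 97 (1981) 465--496.

\bibitem{Thurston} W. Thurston, \emph{Hyperbolic structures on 3--manifolds, II: Surface groups and 3--manifolds which fiber over the circle}, arXiv:math/9801045.

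\bibitem{Tukia} P. Tukia, \emph{On two-dimensional quasiconformal groups}, Ann. Acad. Sci. Fenn. Ser. A I Math. 5 (1980) 73--78.

\end{thebibliography}

\end{document}
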